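\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gE}{\mathfrak E}
\newcommand{\gF}{\mathfrak F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,{\rm d}}
\newcommand{\M}{{\rm M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[the chemical potential theorem]
{A short proof of the chemical potential theorem for disordered systems}
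\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self--contained proof of Fidaleo's theorem on the
chemical potential of disordered quantum systems. The gauge group is any
second countable compact group. Fermi fields, broken gauge symmetry and a
nontrivial asymmetry subgroup are all allowed, and the
Araki--Haag--Kastler--Takesaki theorem is not used. The KMS condition,
applied to one suitably ordered product of distant fields, attaches a
nonnegative number to each charge. These numbers are multiplicative. Those
which vanish determine the asymmetry subgroup, and the logarithms of the
others give the chemical potential.
\end{abstract}

\maketitle

\section{introduction}

An equilibrium state of a system with conserved charges is labelled by
chemical potentials as well as by a temperature. When the observables form
the fixed--point algebra $\cA=\cF^{G}$ of a field algebra under a compact
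gauge group, the Kubo--Martin--Schwinger (KMS) condition on $\cA$ involves
only the temperature. The chemical potential appears when the state is
extended to $\cF$, as a one--parameter subgroup of $G$ by which the time
evolution has to be corrected. In general the extension is KMS only on a
subalgebra $\cF^{N}$, and it resembles a vacuum in the directions of the
{\it asymmetry subgroup} $N$. This picture is due to Araki, Haag, Kastler
and Takesaki \cite{AHKT}. See also \cite{AK, KT} and Section 5.4.3 of
\cite{BR}, and see \cite{CLTW, L} for versions in quantum field theory.

A disordered system is described by $\gF=\cF\otimes L^{\infty}(X,\nu)$,
where $(X,\nu)$ is the space of couplings \cite{BF1}. Fidaleo proved in
Theorem 4.7 of \cite{F} that the picture persists for almost every value
of the couplings, with a chemical potential and a subgroup $N$ which are
not random. His proof rests on Theorems II.1--II.4 of \cite{AHKT}. The time
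evolution of $\gF$ need not be pointwise norm continuous, so the proofs of
two of these theorems have to be reopened and adapted. The result is then
transferred to the individual couplings by means of theorems on the almost
sure constancy of stabilizers and of spectra, and of a result of
\cite{BF1}. The survey \cite{BF2} refers to the same argument, and we know
of no other.

Here we prove the theorem from the definitions. The main step is the
following. Let $(B_{j})$, $(C_{j})$ be two multiplets of fields with the
same charge $\s$ under the unbroken gauge group, and let $\fa_{x}$ be the
space translations. We write the KMS condition for the pair
$$
P=A\,\fa_{x}(C_{i})\,,\qquad Q=\sum_{j}\fa_{x}(C_{j}^{*})B_{j}\,.
$$
In both $PQ$ and $QP$ the translated and the untranslated factors are
nested, not interlaced. The mean over $x$ therefore factorizes at once,
with no Fermi signs, and gives
\begin{equation}
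\label{intro}
\f(BA)=\la_{\s}\,\f(A\,\fu_{i\beta}(B))
\end{equation}
for all entire fields $B$ of charge $\s$. Here $\fu$ is a time evolution
preserving the state $\f$, and the number $\la_{\s}\geq0$ is the
{\it fugacity} of $\s$. Applying \eqref{intro} twice shows that fugacities
multiply. Since the value $0$ is allowed, states which are not faithful need
no separate treatment: $N$ is the common kernel of the charges of positive
fugacity, and its spectrum is one--sided because a nonzero product has
nonzero factors. The outside tools are the theorems of Stone--Weierstrass
and Peter--Weyl, Schur's lemma and elementary Lie theory. No modular theory,
unbounded operators or direct integrals of von Neumann algebras are used,
and the constancy theorems of \cite{F} are not needed.

Several ideas come from \cite{AHKT}, although none of its results is
invoked. They are the study of the functions $g\mapsto\f(\g_{g}(B))$ by
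the Stone--Weierstrass theorem, the clustering of gauge invariant products
of distant fields, the semigroup property of the spectrum, and the
construction of one--parameter subgroups by duality and lifting. Extracting
a constant from the factorization of four--point functions goes back to
\cite{HKT}, and a chemical potential attached to each irreducible charge is
studied in \cite{L}. What we add is the direct derivation of \eqref{intro},
and the reduction of the whole theorem to it.

Section \ref{secpre} fixes the setting. Section \ref{secerg} draws two
consequences of clustering. Section \ref{secext} contains the proof of
\eqref{intro} and ends with the main result, Theorem \ref{main}. Section
\ref{secdis} contains complements which the proof does not use.

\section{preliminaries}
\label{secpre}

The setting is that of \cite{F}. A second countable compact group $G$ acts
by a pointwise norm continuous action $\g$ on a separable unital
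$C^{*}$--algebra $\cF$, and $\cA=\cF^{G}$. The group $\Z^{d}$ acts on $\cF$
by automorphisms $\alpha_{x}$, and on a standard probability space
$(X,\nu)$ by an ergodic measure preserving action $T$. For each $\xi\in X$
there is a pointwise norm continuous one--parameter group $\tau^{\xi}$ of
automorphisms of $\cF$, with $(t,\xi)\mapsto\tau_{t}^{\xi}(A)$ measurable
for every $A$. The $\g_{g}$ commute with $\alpha_{x}$ and
$\tau^{\xi}_{t}$, and
$\tau_{t}^{T_{x}\xi}\alpha_{x}=\alpha_{x}\tau_{t}^{\xi}$. An involutive
automorphism commuting with all of these, possibly the identity, splits
$\cF$ into an even and an odd part.

We regard $\gF:=\cF\otimes L^{\infty}(X,\nu)$ and
$\gA:=\cA\otimes L^{\infty}(X,\nu)$ as algebras of $\cF$--valued functions
on $X$. The gauge group and the parity act pointwise, and
$$
\fa_{x}(A)(\xi):=\alpha_{x}(A(T_{-x}\xi))\,,\qquad
\ft_{t}(A)(\xi):=\tau_{t}^{\xi}(A(\xi))\,.
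$$
It is assumed that $\ft$ preserves $\gF$. The actions $\fa$, $\ft$, $\g$
commute. The set $\cS_{0}(\gF)$ consists of the states
\begin{equation}
\label{state}
\f(A)=\int_{X}\f_{\xi}(A(\xi))\,\nu({\rm d}\xi)\,,
\end{equation}
where $\{\f_{\xi}\}$ is a $*$--weakly measurable field of states of $\cF$
with $\f_{\xi}\circ\alpha_{x}=\f_{T_{-x}\xi}$ almost surely. Such states
are $\fa$--invariant.

Write $\M_{x}$ for the limit of the averages over
$x\in\{0,\dots,n-1\}^{d}$ as $n\to\infty$. The state $\f$ is {\it weakly
clustering} if $\M_{x}\f(A\fa_{x}(B))=\f(A)\f(B)$ for $A,B\in\gF$. It is
{\it asymptotically Abelian} if
\begin{equation}
\label{aa}
\lim_{|x|\to\infty}
\f\big(A(\fa_{x}(B)C-\epsilon_{B,C}\,C\fa_{x}(B))D\big)=0
\end{equation}
for $A,B,C,D\in\gF$ with $B,C$ of definite parity. Here $\epsilon_{B,C}$ is
$-1$ if both are odd, and $1$ otherwise.

Let $\widehat{\cD}$ be the space of Fourier transforms of smooth compactly
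supported functions on $\R$. Given a state $\f$, an evolution $\fu$ and
$\beta\neq0$, we call $(A,B)$ a {\it KMS pair} if
\begin{equation}
\label{kms}
\int\f(A\fu_{t}(B))f(t)\di t=\int\f(\fu_{t}(B)A)f(t+i\beta)\di t\,,
\qquad f\in\widehat{\cD}\,.
\end{equation}
The state is $(\fu,\beta)$--KMS if all pairs are KMS pairs and the
functions $t\mapsto\f(A\fu_{t}(B))$ are continuous. The continuity will
always be automatic.

We put $G_{\f}:=\{g\in G\mid\f\circ\g_{g}=\f\}$, and write $\cZ(H)$ for the
centralizer of $H$ in the ambient group. A closed subgroup $H\subset G$
which preserves a state acts unitarily on its GNS space. The irreducible
representations occurring there form the {\it $H$--spectrum} of the state.
A subset of the dual $\widehat H$ is {\it one--sided} if it lies in a set
$S\subset\widehat{H}$ with the following two properties.
\begin{itemize}
\item[(a)] If $\rho_{1},\rho_{2}\in S$, then every irreducible summand of
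$\rho_{1}\otimes\rho_{2}$ is in $S$.
\item[(b)] If $\rho,\bar\rho\in S$, then $\rho$ is trivial.
\end{itemize}

In order to integrate freely in time, we work in the $C^{*}$--algebra
$\gB:=L^{\infty}(X,\nu;\cF)\supset\gF$. The formulas above define $\fa$,
$\ft$, $\g$ and $\f$ on $\gB$. With
$\|B\|_{1}:=\int\|B(\xi)\|\,\nu({\rm d}\xi)$ we have
\begin{equation}
\label{l1}
|\f(ABC)|\leq\|A\|\,\|B\|_{1}\,\|C\|\,.
\end{equation}
The three actions are $\|\cdot\|_{1}$--isometric, and
$(t,g)\mapsto\ft_{t}\g_{g}(B)$ is $\|\cdot\|_{1}$--continuous by dominated
convergence. Integrals over $\R$ or $G$ are Bochner integrals in
$L^{1}(X,\nu;\cF)$. They stay in $\gB$, whose closed balls are closed in
$L^{1}$. Simple functions show that $\gF$ is $\|\cdot\|_{1}$--dense in
$\gB$. Averaging over $G$, we see that $\gA$ is $\|\cdot\|_{1}$--dense in
$\gB^{G}$.

Let $\fu_{t}=\ft_{t}\g_{\eta_{t}}$, with $\eta$ a continuous one--parameter
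subgroup of $G$. An element $B\in\gB$ is {\it entire} if
$t\mapsto\fu_{t}(B)$ extends to a norm--entire function. The entire
elements form a $*$--algebra, stable under all bounded linear maps
commuting with $\fu$. Every $B$ is the $\|\cdot\|_{1}$--limit of the
bounded sequence of entire elements
\begin{equation}
\label{gauss}
\sqrt{n/\pi}\int e^{-nt^{2}}\fu_{t}(B)\di t\,.
\end{equation}
For entire $B$, a shift of the contour shows that \eqref{kms} is
equivalent to
\begin{equation}
\label{kms2}
\f(\fu_{t}(B)A)=\f(A\fu_{t+i\beta}(B))\,,\qquad t\in\R\,.
\end{equation}

We shall use twice the following form of the classical lifting property of
one--parameter subgroups.

\begin{prop}
\label{lift}
Let $K\subset G$ and $L\subset\R\times G$ be closed subgroups. Suppose that
$L$ projects onto $\R$ and is stable under conjugation by $K$. Then there
is a continuous one--parameter subgroup $\eta_{t}\in\cZ(K)$ with
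$(t,\eta_{t})\in L$ for all $t$.
\end{prop}
\begin{proof}
By the Peter--Weyl theorem, $G$ is the projective limit of a sequence of
Lie quotients $G_{n}$. The image $L_{n}$ of $L$ in $\R\times G_{n}$ is
closed because $G$ is compact, so it is a second countable Lie group. The
surjections $\cdots\to L_{2}\to L_{1}\to\R$ thus induce surjections of Lie
algebras, and we can choose a compatible sequence
$(1,Y_{n})\in{\rm Lie}(L_{n})$. Averaging it over the adjoint action of $K$
gives a compatible sequence of the same form which is fixed by $K$. Then
$\eta_{t}:=(\exp tY_{n})_{n}$ commutes with $K$, and $(t,\eta_{t})\in L$
since $L$ is closed.
\end{proof}

\section{two consequences of clustering}
\label{secerg}

From now on, $\f\in\cS_{0}(\gF)$ is weakly clustering and asymptotically
Abelian, its restriction to $\gA$ is $(\ft,\beta)$--KMS, and $K:=G_{\f}$.
The first two hypotheses are used only through the next formula.

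\begin{prop}
\label{clus}
For $A,B,C\in\gB$ and either choice of sign,
\begin{equation}
\label{nest}
\M_{x}\f(A\,\fa_{\pm x}(B)\,C)=\f(AC)\f(B)\,.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{l1}, used in one variable at a time, and by linearity, we may
take $A,B,C\in\gF$ with $B,C$ of definite parity. Weak clustering holds for
both signs, as $\f(A\fa_{-x}(B))=\overline{\f(B^{*}\fa_{x}(A^{*}))}$. By
\eqref{aa}, the left side of \eqref{nest} is then
$\epsilon_{B,C}\f(AC)\f(B)$. If $B$ is odd, this gives
$$
-\f(B)^{2}=\M_{x}\f(\fa_{x}(B)B)=\M_{x}\f(B\fa_{-x}(B))=\f(B)^{2}\,.
$$
So $\f(B)=0$ for odd $B$, and the factor $\epsilon_{B,C}$ can be dropped.
\end{proof}

The second consequence will allow us to replace $G$ by $K$. We call
{\it weak} the topology on $\gB$ defined by the functionals
$B\mapsto\f(ABC)$, with $A,C\in\gB$. It is coarser than that of
$\|\cdot\|_{1}$.

\begin{prop}
\label{orbit}
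The following assertions hold.
\begin{itemize}
\item[(i)] For each $t\in\R$ there is $g\in G$ with
$\f\circ\ft_{t}\g_{g}=\f$.
\item[(ii)] $\gA$ is weakly dense in $\gB^{K}$.
\end{itemize}
\end{prop}
\begin{proof}
For a continuous function $p$ on the compact state space of $\gB$, put
$$
\Phi_{p}(A):=\int_{G}p(\f\circ\g_{g})\,\g_{g}(A)\di g\,.
$$
Thus $\Phi_{1}$ is the gauge average. Let $\hat B(\psi):=\psi(B)$. By
\eqref{nest} and dominated convergence,
$\M_{x}\Phi_{p}(A\fa_{x}(B))=\Phi_{p\hat B}(A)$ weakly. Hence for
$p=\hat B_{1}\cdots\hat B_{n}$,
\begin{equation}
\label{mom}
\Phi_{p}(A)=\M_{x_{1}}\cdots\M_{x_{n}}
\Phi_{1}\big(A\,\fa_{x_{1}}(B_{1})\cdots\fa_{x_{n}}(B_{n})\big)\,.
\end{equation}
By Stone--Weierstrass, these products span a uniformly dense space of
continuous functions.

(i) By \eqref{l1}, all pairs in $\gB^{G}$ are KMS pairs for $\ft$. For
entire $B\in\gB^{G}$, the function $\f(\ft_{z}(B))$ is bounded on
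horizontal strips and has period $i\beta$ by \eqref{kms2}, so it is
constant. By \eqref{gauss}, $\f\circ\Phi_{1}$ is therefore
$\ft$--invariant. Now apply $\f$ to \eqref{mom} with $A=I$. The right side
does not change if every $B_{j}$ is replaced by $\ft_{t}(B_{j})$. Thus
$$
\int_{G}p(\f\circ\g_{g})\di g=\int_{G}p(\f\circ\ft_{t}\g_{g})\di g
$$
for products, and so for all continuous $p$. If $\f$ were outside the
compact set $\{\f\circ\ft_{t}\g_{g}\mid g\in G\}$, a function $p\geq0$
vanishing there with $p(\f)>0$ would contradict this equality.

(ii) The weak closure of $\gA$ contains $\gB^{G}$, so by \eqref{mom} it
contains every $\Phi_{p}(A)$. Let $A\in\gB^{K}$ and $\delta>0$. The compact
set $\{\f\circ\g_{g}\mid\|\g_{g}(A)-A\|_{1}\geq\delta\}$ does not contain
$\f$. Choose $p\geq0$ vanishing on it, with
$\int p(\f\circ\g_{g})\di g=1$. Then $\|\Phi_{p}(A)-A\|_{1}\leq\delta$.
\end{proof}

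\section{fugacities and the extension of the KMS condition}
\label{secext}

We first correct the time evolution so that it preserves $\f$.

\begin{prop}
\label{neutral}
There is a continuous one--parameter subgroup $\eps_{t}\in\cZ(K)$ such that
$\fu_{t}:=\ft_{t}\g_{\eps_{t}}$ preserves $\f$, and
\begin{equation}
\label{pq}
\f(QP)=\f(P\,\fu_{i\beta}(Q))
\end{equation}
for all $P\in\gB$ and all $\fu$--entire $Q\in\gB^{K}$.
\end{prop}
\begin{proof}
The closed group $L:=\{(t,g)\mid\f\circ\ft_{t}\g_{g}=\f\}$ contains
$\{0\}\times K$, and it projects onto $\R$ by Proposition \ref{orbit}(i).
Proposition \ref{lift} gives $\eps$.

Both sides of \eqref{kms} are weakly continuous in $A$, as one sees by
moving the integrals inside $\f$. They are also weakly continuous in $B$,
since the invariance of $\f$ lets us transfer $\fu_{t}$ from $B$ to $A$.
Now $\fu=\ft$ on $\gA$, so by Proposition \ref{orbit}(ii) all pairs in
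$\gB^{K}$ are KMS pairs for $\fu$. This gives \eqref{pq} for
$P\in\gB^{K}$. For general $P$, neither side changes when $P$ is averaged
over $K$.
\end{proof}

Fix this $\fu$, which commutes with $\fa$ and with $K$. Let $\gE$ be its
algebra of entire elements, so that $\f\circ\fu_{z}=\f$ on $\gE$ for all
complex $z$. Realize each $\s\in\widehat K$ by unitary matrices, and put
$$
E_{\s}(B):=\dim\s\int_{K}\overline{{\rm tr}\,\s(k)}\,\g_{k}(B)\di k\,,
\qquad \gE_{\s}:=E_{\s}(\gE)\,.
$$
Thus $\gE_{\s}$ is the $\s$--isotypic subspace of $\gE$. It is stable under
$\fa_{x}$ and $\fu_{z}$, and $\gE_{\s}^{*}=\gE_{\bar\s}$. A
{\it $\s$--multiplet} is a family $(B_{i})$ in $\gE$ with
$\g_{k}(B_{i})=\sum_{j}\s_{ji}(k)B_{j}$. For $B\in\gE$ and fixed $j$, the
elements $\int_{K}\overline{\s_{ij}(k)}\g_{k}(B)\di k$ form one. Hence the
members of the $\s$--multiplets span $\gE_{\s}$. The set of charges
occurring in $\f$ is
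$$
\Sigma:=\big\{\s\in\widehat K\ \big|\ \f(B^{*}B)\neq0
\text{ for some }B\in\gE_{\s}\big\}\,.
$$

For any multiplet $(C_{i})$, the matrices $\f(C_{j}^{*}C_{i})$ and
$\f(C_{i}\fu_{i\beta}(C_{j}^{*}))$ are scalar, by $K$--invariance and
Schur's lemma. In particular, each $\s\in\Sigma$ has a {\it normalized}
multiplet, that is, one with $\f(C_{j}^{*}C_{i})=\delta_{ij}$. We come to
the main step.

\begin{prop}
\label{fug}
For each $\s\in\Sigma$ there is $\la_{\s}\geq0$ such that
\begin{equation}
\label{twist}
\f(BA)=\la_{\s}\,\f(A\,\fu_{i\beta}(B))\,,\qquad
A\in\gB\,,\ B\in\gE_{\s}\,.
\end{equation}
Moreover, $\la_{\s}>0$ if and only if $\bar\s\in\Sigma$.
\end{prop}
\begin{proof}
Take a normalized $\s$--multiplet $(C_{j})$, and define $\la_{\s}$ by
$\f(C_{l}\fu_{i\beta}(C_{j}^{*}))=\la_{\s}\delta_{lj}$. For any
$\s$--multiplet $(B_{j})$, the element $Q:=\sum_{j}\fa_{x}(C_{j}^{*})B_{j}$
is entire and $K$--invariant. With $P:=A\fa_{x}(C_{l})$, and by translation
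invariance, \eqref{pq} reads
$$
\sum_{j}\f\big(C_{j}^{*}\,\fa_{-x}(B_{j}A)\,C_{l}\big)
=\sum_{j}\f\big(A\,\fa_{x}(C_{l}\fu_{i\beta}(C_{j}^{*}))\,
\fu_{i\beta}(B_{j})\big)\,.
$$
By \eqref{nest}, the mean over $x$ of this equality is
$\f(B_{l}A)=\la_{\s}\f(A\fu_{i\beta}(B_{l}))$. This proves \eqref{twist}.

Put $A=\fu_{i\beta}(B^{*})$ in \eqref{twist}. With
$D:=\fu_{-i\beta/2}(B)$ we get
\begin{equation}
\label{ratio}
\la_{\s}\,\f(B^{*}B)=\f(B\,\fu_{i\beta}(B^{*}))=\f(DD^{*})\,.
\end{equation}
As $B$ runs over $\gE_{\s}$, the element $D^{*}$ runs over $\gE_{\bar\s}$.
So $\la_{\s}\geq0$, with strict inequality exactly when $\bar\s\in\Sigma$.
\end{proof}

\begin{prop}
\label{mult}
Let $\s,\rho\in\Sigma$, and let $\kappa$ be an irreducible summand of
$\s\otimes\rho$. Then $\kappa\in\Sigma$ and
$\la_{\kappa}=\la_{\s}\la_{\rho}$.
\end{prop}
\begin{proof}
Take normalized multiplets $(C_{j})$ for $\s$ and $(D_{l})$ for $\rho$, and
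a unit vector $(v_{jl})$ in a subspace on which $\s\otimes\rho$ acts as
$\kappa$. Then
$$
B_{x}:=\sum_{j,l}v_{jl}\,\fa_{x}(C_{j})D_{l}\in\gE_{\kappa}\,,
$$
and $\M_{x}\f(B_{x}^{*}B_{x})=1$ by \eqref{nest}. So
$\f(B_{x}^{*}B_{x})\neq0$ for some $x$, and $\kappa\in\Sigma$. Applying
\eqref{twist} first to $\fa_{x}(C_{j})$ and then to $D_{l}$ gives
$\f(B_{x}A)=\la_{\s}\la_{\rho}\f(A\fu_{i\beta}(B_{x}))$. It remains to take
$A=\fu_{i\beta}(B_{x}^{*})$ and compare with \eqref{ratio} for $\kappa$.
\end{proof}

We can now define the asymmetry subgroup, a closed normal subgroup of $K$:
\begin{equation}
\label{defN}
N:=\bigcap_{\s\in\Sigma_{0}}\ker\s\,,\qquad
\Sigma_{0}:=\{\s\in\Sigma\mid\la_{\s}>0\}
=\{\s\mid\s,\bar\s\in\Sigma\}\,.
\end{equation}

\begin{prop}
\label{group}
The following assertions hold.
\begin{itemize}
\item[(i)] $\Sigma_{0}=\widehat{K/N}$.
\item[(ii)] The set $S$ of irreducible summands of the restrictions
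$\s|_{N}$, $\s\in\Sigma$, is one--sided.
\item[(iii)] There is a continuous one--parameter subgroup $\zeta$ of the
centre of $K$ with $\s(\zeta_{t})=\la_{\s}^{-it/\beta}\,1$ for all
$\s\in\Sigma_{0}$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $\cR$ be the span of the matrix coefficients of the members of
$\Sigma_{0}$. By Proposition \ref{mult} and \eqref{defN}, it is a unital
$*$--subalgebra of $C(K/N)$ which separates points. So it is dense, and (i)
follows from the orthogonality relations.

(ii) Property (a) follows from Proposition \ref{mult}. For (b), let
$\rho\subset\s_{1}|_{N}$ and $\bar\rho\subset\s_{2}|_{N}$, with
$\s_{1},\s_{2}\in\Sigma$. The $N$--fixed vectors of $\s_{1}\otimes\s_{2}$
form a nonzero $K$--invariant subspace, which by (i) contains some
$\kappa\in\Sigma_{0}$. Then $\la_{\s_{1}}\la_{\s_{2}}=\la_{\kappa}>0$.
Hence $\s_{1}\in\Sigma_{0}$, and $\rho$ is trivial.

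(iii) The closed group
$$
L:=\big\{(t,k)\in\R\times K\ \big|\ \s(k)=\la_{\s}^{-it/\beta}\,1
\text{ for all }\s\in\Sigma_{0}\big\}
$$
is stable under conjugation by $K$. By Proposition \ref{lift}, it suffices
to show that $L$ projects onto $\R$. This is the usual argument for Tannaka
duality. Fix $t$, and let $W:\cR\to\cR$ multiply the coefficients of $\s$
by $\la_{\s}^{-it/\beta}$. By Proposition \ref{mult}, $W$ is a unital
homomorphism. It preserves the $L^{2}$--norm by orthogonality, and hence
also $\|h\|_{\infty}=\lim_{n}\|h^{n}\|_{2}^{1/n}$. So $h\mapsto(Wh)(e)$
extends to a character of $C(K/N)$, which is the evaluation at some point
$kN$. Then $(t,k)\in L$.
\end{proof}

The following is Theorem 4.7 of \cite{F}, with a slightly stronger
assertion (iii).

\begin{thm}
\label{main}
Let $\f\in\cS_{0}(\gF)$ be weakly clustering and asymptotically Abelian,
and let its restriction to $\gA$ be $(\ft,\beta)$--KMS, with $\beta\neq0$.
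There are a closed normal subgroup $N$ of $G_{\f}$, continuous
one--parameter subgroups $\eps_{t}\in\cZ(G_{\f})$ and $\zeta_{t}\in G_{\f}$,
and a measurable set $F\subset X$ of full measure, with the following
properties for every $\xi\in F$.
\begin{itemize}
\item[(i)] The state $\f_{\xi}$ is $G_{\f}$--invariant, and its
$N$--spectrum is one--sided.
\item[(ii)] On $\cF^{N}$, the state $\f_{\xi}$ is
$(\theta^{\xi},\beta)$--KMS, where
$\theta^{\xi}_{t}:=\tau^{\xi}_{t}\g_{\eps_{t}\zeta_{t}}$.
\item[(iii)] Each $\zeta_{t}$ is central in $G_{\f}$. In particular,
$\zeta_{t}N$ is central in $G_{\f}/N$.
\end{itemize}
\end{thm}
\begin{proof}
Take $\eps$, $N$ and $\zeta$ as above. Then (iii) holds, and
$\eps_{t}\zeta_{t}$ is a one--parameter group. Put
$\theta_{t}:=\ft_{t}\g_{\eps_{t}\zeta_{t}}$.

Let $\s\in\Sigma_{0}$. On $\gE_{\s}$ we have
$\theta_{t}=\la_{\s}^{-it/\beta}\fu_{t}$. So this space is
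$\theta$--invariant, its elements are $\theta$--entire, and
$\theta_{i\beta}=\la_{\s}\fu_{i\beta}$ on it. By \eqref{twist} and
\eqref{kms2}, $(A,B)$ is a KMS pair for $\theta$ whenever $A\in\gB$ and
$B\in\gE_{\s}$. The same then holds for all $B\in\gB^{N}$, because these
spaces $\gE_{\s}$ span a $\|\cdot\|_{1}$--dense subspace of $\gB^{N}$.
Indeed, by \eqref{gauss} it is enough to approximate $B\in\gE\cap\gB^{N}$.
This is done by $\int_{K}h(k)\g_{k}(B)\di k$, with $h\in\cR$ uniformly
close to a member of a continuous approximate identity of $K/N$.

We pass to the states $\f_{\xi}$. Fix $A,B\in\cF^{N}$,
$f\in\widehat{\cD}$, $C\in\cF$, $k\in K$ and
$\s\in\widehat K\setminus\Sigma$. For almost all $\xi$,
\begin{gather}
\int\f_{\xi}(A\theta^{\xi}_{t}(B))f(t)\di t
=\int\f_{\xi}(\theta^{\xi}_{t}(B)A)f(t+i\beta)\di t\,,\label{f1}\\
\f_{\xi}(\g_{k}(C))=\f_{\xi}(C)\,,\label{f2}\\
\f_{\xi}\big(E_{\s}(C)^{*}E_{\s}(C)\big)=0\,.\label{f3}
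\end{gather}
Indeed, \eqref{f1} and \eqref{f2} hold after integration against any
$h\in L^{\infty}(X,\nu)$, since $(A\otimes h,B\otimes1)$ is a KMS pair and
$\f$ is $K$--invariant. The left side of \eqref{f3} is nonnegative, and its
integral vanishes by the definition of $\Sigma$ and \eqref{gauss}.

These identities are continuous in $A,B,C,k$, and in $f$ for the separable
norm $\int(|f(t)|+|f(t+i\beta)|)\di t$. As $\widehat K$ is countable, they
all hold on a single set $F$ of full measure. Let $\xi\in F$. Then
\eqref{f1} is (ii), and \eqref{f2} is the invariance in (i). The GNS vector
of $E_{\s}(C)$ is the $\s$--isotypic component of that of $C$, so by
\eqref{f3} the $K$--spectrum of $\f_{\xi}$ lies in $\Sigma$. Its
$N$--spectrum therefore lies in the set $S$ of Proposition \ref{group}(ii),
which completes (i).
\end{proof}

\section{the chemical potential of a typical sample}
\label{secdis}

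It is also shown in \cite{F} that the stabilizer and the spectrum of
$\f_{\xi}$ are almost surely those of $\f$. We did not need this, but we
add a short proof. By \eqref{defN}, it implies that $N$ can be read off
from almost any single $\f_{\xi}$.

\begin{prop}
For almost all $\xi$, the stabilizer of $\f_{\xi}$ is $K$ and its
$K$--spectrum is $\Sigma$.
\end{prop}
\begin{proof}
For $A\in\cF$ and $g\in G$, the measurable function
$$
\xi\mapsto\sup_{x\in\Z^{d}}\big|\f_{\xi}(\alpha_{x}(\g_{g}(A)-A))\big|
$$
is $T$--invariant almost surely, hence almost surely constant. It is
continuous in $(A,g)$, so one null set serves for all $(A,g)$. It vanishes
for all $A$ exactly when $g$ fixes $\f_{\xi}$. Thus the stabilizer of
$\f_{\xi}$ is almost surely a fixed group. This group lies in $K$ by
\eqref{state}, and contains $K$ by \eqref{f2}.

If $\s\in\Sigma$, the set of $\xi$ for which \eqref{f3} fails for some $C$
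is measurable, almost invariant and not null. It has full measure by
ergodicity. The opposite inclusion of spectra was proved above.
\end{proof}

To conclude, let $G=K=\T$, so that the charges are integers. Then $\f$ is
$\ft$--invariant, and we can take $\eps$ trivial. If $1,-1\in\Sigma$, then
$\Sigma_{0}=\Z$ and $N$ is trivial. Writing $\la_{1}=e^{\beta\mu}$, we get
$\la_{n}=e^{n\beta\mu}$ and $\zeta_{t}=e^{-i\mu t}$. Thus $\la_{1}$ is the
usual fugacity, and almost every $\f_{\xi}$ is a KMS state on all of $\cF$
with the same chemical potential $\mu$.

\end{document}
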